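# Completeness of the Gromov–Hausdorff space of filtered $A_\infty$ categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya proved that the filtered Fukaya categories of a Hofer–Cauchy sequence of Lagrangian tuples converge in his homotopy-coherent Gromov–Hausdorff distance. We prove that every sequence of filtered $A_\infty$ categories that is Cauchy for the weaker, cohomological Gromov–Hausdorff distance converges in the coherent one. The two underlying distances on objects differ by a factor of at most 3, and 3 is optimal. Fukaya's theorem extends from the Hofer metric to a smaller Floer-theoretic pseudometric and, in the aspherical case, to $C^0$ limits. We also solve the algebraic problem that confined his construction to separable sets of Lagrangians.

## 1. Introduction

### Previous results

Fukaya [F] studies two distances between objects of a filtered $A_\infty$ category over the Novikov ring. The *Hofer distance* $d$ asks for two morphisms whose composites are cohomologous to $T^\epsilon$ times the units. The *Hofer infinite distance* $d_\infty\ge d$ asks also for an infinite tower of higher homotopies with controlled energy. These give Gromov–Hausdorff distances $d_{GH}\le d_{GH,\infty}$ between categories.

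His main theorem [F, Theorem 1.3] concerns a Hofer–Cauchy sequence of transversal $K$-tuples $\mathbb L^n$ of Lagrangians. It states that the categories $\mathfrak F(\mathbb L^n)$ converge in $d_{GH,\infty}$ to a DG category, well defined up to equivalence. His theory has three restrictions.

- Its algebraic convergence theorem treats subcategories of one fixed category, with objects moving by summable amounts in $d_\infty$ [F, Corollary 13.3]. The analogue of Gromov's completeness theorem is not obtained; see the end of [F, §11].
- The distance $d_\infty$ is estimated by a separate geometric construction [F, §16]. It is compared with $d$ only under a vanishing assumption in degree $-1$ [F, Proposition 12.8]. An obstruction in the general case is described in [F, Remark 12.4].
- The limit category is constructed only for separable sets of Lagrangians [F, Theorem 17.2 and Remark 17.4].

Filtered Fukaya categories have since been developed by classical transversality methods [BCZ, ABC]. Abouzaid, Groman and Varolgunes [AGV] construct a category over the Novikov ring containing all tautologically unobstructed Lagrangians, whenever those methods apply. Completeness of interleaving distances on *objects* is known [AI, GV, KZ]. For persistent objects of a model category, Lanari and Scoccola [LS] make interleavings coherent at the cost of any factor greater than 2, and show that for spaces the factor is at least $3/2$. Their theorem does not cover Novikov-linear categories, where Theorem 2 below shows that the factor 2 fails. For convergence of the categories themselves, the best results I know are those of [F].

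### New results

Definitions are in §2. Proposition 6.1 compares them with Fukaya's. The algebraic theorems hold over any ground field and need no gappedness or finiteness assumption.

**Theorem 1 (completeness).** *Let $(\mathcal C_n)$ be a $d_{GH}$-Cauchy sequence of filtered $A_\infty$ categories. There is a filtered DG category $\mathcal C_\infty$ with*
$$d_{GH,\infty}(\mathcal C_n,\mathcal C_\infty)\longrightarrow0 .$$
*Moreover, all these categories embed in a single filtered DG category, in which their object sets converge in Hausdorff distance.*

Hofer–Cauchy sequences give $d_{GH}$-Cauchy sequences [F, Corollary 2.21]. So Theorem 1 contains Fukaya's convergence theorem, and it does not use the higher moduli spaces of [F, §16].

**Theorem 2 (sharp comparison).** *In every filtered DG category,*
$$d\le d_\infty\le 3d .$$
*Hence $d_{GH}\le d_{GH,\infty}\le3d_{GH}$ for all filtered $A_\infty$ categories. There is a gapped $\mathbb Z$-graded DG category with two objects $a,b$ such that $d(a,b)=1$ and $d_\infty(a,b)=3$.*

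In particular, Fukaya's notions of "weak equivalence" and "equivalence" coincide.

Now let $X$ be a compact or tame symplectic manifold. For transverse Lagrangians $L,L'$, let $\delta(L,L')$ be the Hausdorff distance, with respect to $d$, between the sets of objects of $\mathfrak F(L,L')$ supported on $L$ and on $L'$. It depends only on degree-zero Floer cohomology and its product. It extends to a pseudometric $\delta\le d_{\rm Hof}$ on all Lagrangians (§7). A superscript $H$ denotes a Hausdorff distance.

**Theorem 3.**

*(a) Every separable subset $\mathbb L$ of the $\delta$-completion of the set of Lagrangians has a filtered DG category $\mathfrak F(\mathbb L)$, well defined up to equivalence. For finite transversal $\mathbb L$ it is equivalent to the usual category, and*
$$d_{GH}(\mathfrak F(\mathbb L),\mathfrak F(\mathbb L'))\le\delta^H(\mathbb L,\mathbb L'),\qquad d_{GH,\infty}(\mathfrak F(\mathbb L),\mathfrak F(\mathbb L'))\le3\,\delta^H(\mathbb L,\mathbb L').$$
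*Thus [F, Theorem 1.3] holds for $\delta$-Cauchy sequences.*

*(b) Let $X$ be closed, connected and symplectically aspherical. Let $L_1,\dots,L_K$ be closed, connected, embedded spin Lagrangians, with $\omega$ and the Maslov class vanishing on $\pi_2(X,L_i)$. For each $i$, let $(\varphi_i^n)_n$ be Hamiltonian diffeomorphisms that converge uniformly to a homeomorphism, or are merely Cauchy for the spectral norm $\gamma$. Suppose each tuple $(\varphi_i^nL_i)_i$ is transversal. Then the categories with objects $(\varphi_i^nL_i,0)$ converge in $d_{GH,\infty}$. They have a limit that depends, up to equivalence, only on the $L_i$ and the limits of the $\varphi^n_i$.*

Theorem 3 uses known Floer-theoretic facts, listed in §7. The next theorem concerns categories whose operations are defined only on "transversal" finite sets of objects. Such a *partial category* is *movable* if each object can be put in general position by an arbitrarily small move (§4).

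**Theorem 4 (local to global).** *A movable partial category, of any cardinality, embeds with dense image in a filtered DG category whose object space is complete. Any two filtered DG categories in which it embeds can be embedded in a third, so that the two images of each object are at distance zero.*

This is a metric counterpart of Efimov's theorem [E] on the pre-categories of Kontsevich and Soibelman [KoS]. There, objects can be put in general position by quasi-isomorphisms, which fails for Lagrangians over the Novikov ring. Theorem 4 removes the word "separable" from Theorem 3(a), provided Floer data can be chosen compatibly for all finite transversal families. That application, Corollary 7.1, is conditional on this hypothesis.

## 2. Definitions and elementary lemmas

Fix a field $\Bbbk$. Let $\Lambda$ be the field of series $\sum c_iT^{\lambda_i}$ with $c_i\in\Bbbk$ and real $\lambda_i\to\infty$. Let $v$ be its valuation and $\Lambda_0$ its valuation ring. Gradings are by $\mathbb Z$ or $\mathbb Z/2N$. Differentials are written $\partial$, and composition is written from left to right. Distances may be infinite, and may vanish on distinct points.

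A $\Lambda_0$-module is flat exactly when it is torsion-free, and finitely generated flat modules are free. For flat $M$, put $M_\Lambda=M\otimes\Lambda$ and $v(x)=\sup\{\lambda:x\in T^\lambda M\}$. Let $\widehat M$ be the set of elements with $v\ge0$ in the Hausdorff completion of $M_\Lambda$. Call $M$ *complete* if $M\to\widehat M$ is bijective. Graded modules are completed degreewise.

A *flat category* is a small, uncurved, strictly unital $A_\infty$ category over $\Lambda_0$ with flat morphism modules and $v(e_a)=0$ for every unit. It is *filtered* if its morphism modules are complete. Completing the morphism modules of a flat category $\mathcal C$ gives a filtered category $\widehat{\mathcal C}$. *Functors* are strictly unital $A_\infty$ functors over $\Lambda_0$.

A module is *almost zero* if it is killed by $T^\epsilon$ for every $\epsilon>0$. Such modules are closed under subquotients, extensions and filtered colimits. A complex is *almost acyclic* if its cohomology is almost zero. A chain map is an *almost quasi-isomorphism* if its cone is almost acyclic. An *embedding* is a functor whose linear terms are almost quasi-isomorphisms.

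### Distances

A class $f\in H^0\mathcal C(a,b)$ is an *$\epsilon$-isomorphism* if some $g\in H^0\mathcal C(b,a)$ satisfies $fg=T^\epsilon e_a$ and $gf=T^\epsilon e_b$. Let $d(a,b)$ be the infimum of such $\epsilon$. After rescaling $f$ and $g$, this is [F, Definition 2.2]. Composition gives the triangle inequality.

Let $\mathcal C$ be a filtered DG category. Consider the algebra of $2\times2$ matrices of morphisms of $\mathcal C_\Lambda$ between $a$ and $b$. An *infinite homotopy equivalence* is a sequence of matrices $X_n$, $n\ge1$, of degree $1-n$, diagonal for even $n$ and off-diagonal for odd $n$, such that
$$\partial X_n=\sum_{i+j=n}(-1)^iX_iX_j+\begin{cases}1&n=2,\\0&n\ne2.\end{cases}\tag{2.1}$$
Let $d_\infty(a,b)$ be the infimum of the $\epsilon$ for which there is a solution with $v(X_n)\ge-n\epsilon/2$ for all $n$. This is [F, Definitions 12.2 and 12.3], with $X_{2k-1}=t^k$ and $X_{2k}=s^k$, in the DG sign convention of [F, §12]. The first two equations give $d\le d_\infty$.

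For filtered categories $\mathcal A,\mathcal B$, define
$$d_{GH}(\mathcal A,\mathcal B)=\inf d^H\big(F(\operatorname{Ob}\mathcal A),\,G(\operatorname{Ob}\mathcal B)\big),$$
where the infimum is over embeddings $F,G$ into a common filtered DG category. Define $d_{GH,\infty}$ in the same way, using $d_\infty$. The categories are *equivalent* if some such pair of embeddings gives $d_\infty^H=0$. By Theorem 2, it is enough that $d^H=0$.

**Lemma 2.1.** *Let $Q$ be an almost acyclic complex of flat modules.*

*(a) For every complex $P$ of flat modules, $P\otimes Q$ is almost acyclic.*

*(b) The completion $\widehat Q$ is almost acyclic. Hence an embedding of a filtered category into a flat category remains an embedding after the target is completed.*

*Proof.* (a) Let $Z$ and $B$ be the cocycles and coboundaries of $P$. Both are flat, so
$$0\to Z\otimes Q\to P\otimes Q\to B[1]\otimes Q\to0$$
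is exact. The outer terms have cohomology $Z\otimes HQ$ and $B[1]\otimes HQ$, which are almost zero.

(b) Almost acyclicity means that each cocycle $x\in Q_\Lambda$ with $v(x)>\lambda$ has a primitive of valuation at least $\lambda$. Let $x\in\widehat Q_\Lambda$ be a cocycle with $v(x)>\lambda$. Choose $x'\in Q_\Lambda$ with $v(x-x')>\lambda+2$. Then $v(\partial x')>\lambda+2$, so $\partial x'=\partial x''$ with $v(x'')\ge\lambda+2$. Next, $x'-x''=\partial y$ with $v(y)\ge\lambda$. The cocycle $x-\partial y$ has valuation greater than $\lambda+1$. Repeating and summing gives a primitive of $x$ of valuation at least $\lambda$. For the last assertion, apply this to mapping cones. ∎

**Lemma 2.2.** *Let $F$ be a functor between flat categories.*

*(a) $F$ does not increase $d$. If $F$ is an embedding, it preserves $d$.*

*(b) Suppose $d(a,c)<\epsilon$ and $F$ is an almost quasi-isomorphism on morphisms from $c$ to $b$. Then $T^\epsilon$ kills the kernel and cokernel of $HF$ on morphisms from $a$ to $b$.*

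*Proof.* (a) Functors preserve $\epsilon$-isomorphisms. Suppose $F$ is an embedding and $f,g$ form an $\epsilon$-isomorphism between $Fa$ and $Fb$. For $\eta>0$, lift $T^\eta f,T^\eta g$ to classes $f',g'$. Their composites differ from $T^{\epsilon+2\eta}e$ by elements of $\ker HF$. So $T^\eta f'$ is an $(\epsilon+3\eta)$-isomorphism.

(b) Take $f:a\to c$ and $g:c\to a$ with $fg=T^{\epsilon'}e_a$ and $\epsilon'<\epsilon$. Through $z\mapsto gz\mapsto fgz$, multiplication by $T^{\epsilon'}$ on the kernel or cokernel at $(a,b)$ factors through the corresponding almost zero module at $(c,b)$. ∎

## 3. Proof of Theorem 2

### 3.1. The upper bound

Let $A$ be the path algebra over $\Bbbk$ of the following quiver. It has vertices $a,b$, arrows $f:a\to b$ and $g:b\to a$ of degree $0$, and loops $h_a,h_b$ of degree $-1$. Set
$$\partial f=\partial g=0,\qquad \partial h_a=e_a-fg,\qquad\partial h_b=e_b-gf .$$
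Put $x=f+g$ and $y=h_a+h_b$, so that $\partial y=1-x^2$.

Give $f,g$ weight 1 and the loops weight 2. Let $A_{\le m}$ be the span of the paths of weight at most $m$. A path is closed exactly when its weight is even, and $\partial$ preserves this parity. Let $\partial_0$ be the weight-preserving part of $\partial$, so that $\partial_0y=-x^2$. The element
$$w=xy-yx$$
has degree $-1$ and weight 3, and $\partial w=\partial_0w=0$.

**Lemma 3.1.**

*(i) A coboundary lying in $A_{\le m}$ has a primitive in $A_{\le m}$.*

*(ii) A cocycle of degree $-j$ is cohomologous to one in $A_{\le3j+1}$.*

*Proof.* Put $E=\Bbbk e_a\oplus\Bbbk e_b$ and $V=\sum_{j\ge0}w^j(E+xE)$. We first show that every $\partial_0$-cocycle lies in $V+\partial_0A$.

Every element of $A$ has a unique expression $c=\sigma+xp+yq$ with $\sigma\in E$. If $\partial_0c=0$, then $\partial_0p=xq$. Write $p=\sigma'+xp_1+yp_2$. Then
$$\partial_0p=x(\partial_0p_1-xp_2)-y\,\partial_0p_2,$$
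so $\partial_0p_2=0$ and $q=\partial_0p_1-xp_2$. Substituting gives
$$c=\sigma+x\sigma'+wp_2-\partial_0(yp_1).$$
The claim follows by induction on the weight, applied to $p_2$.

A $\partial_0$-cocycle that is homogeneous in degree and weight can therefore be written $c'+\partial_0r$, with $c'\in V$ and $r$ homogeneous. It is then the top-weight part of the $\partial$-cocycle $c'+\partial r$.

For (i), suppose $\partial p\in A_{\le m}$ and $p$ has top weight greater than $m$. The top part of $p$ is a $\partial_0$-cocycle, so subtracting a $\partial$-cocycle lowers the weight of $p$. Repeat.

For (ii), note that the degree $-j$ part of $V$ lies in $A_{\le3j+1}$. If a cocycle of degree $-j$ has larger top weight, then $c'=0$ for its top part, and subtracting $\partial r$ lowers its weight. Repeat. ∎

Both statements respect degree and parity of weight.

**Proposition 3.2.** *There is an infinite homotopy equivalence in $A$ with $X_n\in A_{\le3n-2}$ for all $n$.*

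*Proof.* Start with $X_1=x$ and $X_2=y$. Let $n\ge3$, and suppose $X_1,\dots,X_{n-1}$ satisfy the weight bounds and the first $n-1$ equations. Put
$$P=\sum_{i+j=n}(-1)^iX_iX_j,\qquad P'=\sum_{\substack{i+j=n+1\\ i,j\ge2}}(-1)^iX_iX_j .$$
The Leibniz rule gives
$$\partial\big((-1)^iX_iX_j\big)=(-1)^i(\partial X_i)X_j-X_i\,\partial X_j .$$
Substitute (2.1) and sum. The contributions of the constant term cancel, and each of the two halves becomes a sum of terms $(-1)^qX_pX_qX_r$. For $P$, the two sums are equal. For $P'$, we have $p+q+r=n+1$; the first sum runs over $r\ge2$ and the second over $p\ge2$. Hence
$$\partial P=0,\qquad \partial P'=xP-(-1)^nPx.\tag{3.1}$$

Adding to $X_{n-1}$ a cocycle $Z$ of the same degree and parity preserves the first $n-1$ equations. It replaces $P$ by $P-(xZ+(-1)^nZx)$. For $Z=gP$, equation (3.1) gives, modulo coboundaries,
$$xZ+(-1)^nZx\equiv(xg+gx)P=(fg+gf)P\equiv P .$$
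So this change makes $P$ exact, and the same holds for any cocycle cohomologous to $gP$. By Lemma 3.1(ii), we can choose such a $Z$ of weight at most
$$3(n-2)+1=3(n-1)-2.$$
The weight bound on $X_{n-1}$ is thus preserved. The new $P$ is exact and lies in $A_{\le3n-4}$. Lemma 3.1(i) provides a primitive $X_n\in A_{\le3n-4}$.

Each $X_n$ is modified at most once, so the induction defines a solution of all the equations. ∎

An $\epsilon$-isomorphism in a filtered DG category, together with its homotopies, gives after rescaling a DG homomorphism from $A$ to the matrix algebra of §2. It sends $f,g$ to elements of valuation at least $-\epsilon/2$, and the loops to elements of valuation at least $-\epsilon$. The image of $X_n$ has valuation at least $-(3n-2)\epsilon/2$. Therefore $d_\infty\le3d$.

The inequality also holds in Fukaya's gapped $A_\infty$ categories. These are homotopy equivalent to DG categories, and both distances are invariant under homotopy equivalence [F, Corollaries 4.5 and 12.6].

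### 3.2. Sharpness

Let $\mathcal E$ be the completion of the DG category with objects $a,b$ and $\Lambda_0$-basis $T^{\operatorname{wt}(p)/2}p$, where $p$ runs over the paths of $A$. Its structure constants involve only $T^0$ and $T^1$, so it is gapped. The class of $T^{1/2}f$ is a 1-isomorphism, so $d(a,b)\le1$. By the upper bound, it suffices to prove $d_\infty(a,b)\ge3$.

Suppose $(X_n)$ solves (2.1) with $v(X_n)\ge-n\epsilon/2$, where $\epsilon<3$. We will obtain an impossible matrix factorization of the cubic
$$W=u^2+z^2(1+z).$$

Over $\Bbbk[z]$, put
$$\alpha=\begin{pmatrix}0&z\\-z(1+z)&0\end{pmatrix},\quad \xi=\begin{pmatrix}0&1\\1+z&0\end{pmatrix},\quad\eta=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$
Direct multiplication gives
$$\alpha^2=-z^2(1+z),\quad\alpha\xi+\xi\alpha=0,\quad\alpha\eta+\eta\alpha=1-\xi^2,\quad\eta^2=0 .$$
Define $\rho:A\to M_4(\Bbbk[z])$ by sending $e_a,e_b$ to the two block projections and setting
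$$\rho(x)=\begin{pmatrix}0&\xi\\\xi&0\end{pmatrix},\qquad\rho(y)=\begin{pmatrix}\eta&0\\0&-\eta\end{pmatrix}.$$
With $\Delta=\operatorname{diag}(\alpha,-\alpha)$, the identities above give
$$\rho(\partial p)=\Delta\rho(p)-(-1)^{|p|}\rho(p)\Delta .$$

Write $\Lambda\langle z\rangle$ and $\Lambda\langle z,u\rangle$ for the rings of power series whose coefficients have valuations tending to infinity. Give them the minimum valuation of the coefficients. The map $\rho$ extends continuously to $\mathcal E_\Lambda$, with values in $M_4(\Lambda\langle z\rangle)$.

A path $p$ of degree $1-n$ contains $n-1$ loops. If $\rho(p)\ne0$, no two of them are adjacent, so $\operatorname{wt}(p)\ge3n-4$. The coefficient of $p$ in $X_n$ has valuation at least $(\operatorname{wt}(p)-n\epsilon)/2$. Thus
$$v(\rho(X_n))\ge\tfrac12\big((3-\epsilon)n-4\big)\longrightarrow\infty .$$
It follows that
$$t=\sum_{n\text{ odd}}u^n\rho(X_n),\qquad s=\sum_{n\text{ even}}u^n\rho(X_n)$$
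have entries in $\Lambda\langle z,u\rangle$. Equation (2.1) becomes
$$\Delta t-t\Delta=st-ts,\qquad\Delta s+s\Delta=s^2-t^2+u^2 .$$
Consequently,
$$(\Delta-s-t)(\Delta-s+t)=\Delta^2-u^2=-W\cdot I_4 .$$

Every path occurring in $X_n$ has $n-1$ loops, and its number of other arrows has the parity of $n$. So its total number of arrows is odd. Since $\alpha,\xi,\eta$ are antidiagonal, both factors above interchange the span of the basis vectors $1,3$ with the span of the basis vectors $2,4$. Taking blocks gives $2\times2$ matrices $M,M'$ over $\Lambda\langle z,u\rangle$ with
$$MM'=-W\cdot I_2,\qquad M|_{u=0}=\operatorname{diag}(z,-z).$$
Hence $\det M\det M'=W^2$ and $\det M|_{u=0}=-z^2$.

For nonzero $\phi\in\Lambda\langle z,u\rangle$, let $\operatorname{in}(\phi)$ be the coefficient of $T^{v(\phi)}$. It is a polynomial in $\Bbbk[z,u]$, and $\operatorname{in}$ is multiplicative. The polynomial $W$ is irreducible, because $-z^2(1+z)$ has odd degree and so is not a square. Therefore $\operatorname{in}(\det M)=cW^r$ with $c\in\Bbbk^\times$ and $r\ge0$.

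This polynomial does not vanish identically at $u=0$. Its restriction there must then equal $\operatorname{in}(\det M|_{u=0})$. So $c\,z^{2r}(1+z)^r=-z^2$, which is impossible. This proves Theorem 2. ∎

## 4. Partial categories and DG envelopes

A *partial category* $\mathcal P$ consists of a simplicial complex $\Sigma$ and, for each simplex $S\in\Sigma$, a filtered category $\mathcal P_S$ with object set $S$. For $S'\subset S$, we require $\mathcal P_{S'}$ to be a full subcategory of $\mathcal P_S$. A functor or embedding from $\mathcal P$ is a compatible family of functors or embeddings from the $\mathcal P_S$. An ordinary filtered category is the case where every finite set of objects is a simplex.

We call $\mathcal P$ *movable* if, for every finite subcomplex $K\subset\Sigma$, every vertex $a$ of $K$ and every $\epsilon>0$, there is a vertex $c$ with
$$S\cup\{c\}\in\Sigma\ \text{ for all }S\in K,\qquad d(a,c)<\epsilon .$$

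We use the unital cobar–bar construction, restricted to simplices. Let $U=U(\mathcal P)$ be the DG category on the vertices of $\Sigma$ generated by symbols $[x_1|\cdots|x_k]$ of degree $1-k+\sum|x_i|$. Here $k\ge1$, $x_i\in\mathcal P(a_{i-1},a_i)$ and $\{a_0,\dots,a_k\}\in\Sigma$. The relations are multilinearity, $[e_a]=e_a$, and the vanishing of a bracket with $k\ge2$ when one entry is a unit. The differential is
$$\partial[x_1|\cdots|x_k]=\sum\pm[x_1|\cdots|\mathfrak m_j(x_{i+1},\dots,x_{i+j})|\cdots|x_k]+\sum_{0<i<k}\pm[x_1|\cdots|x_i]\,[x_{i+1}|\cdots|x_k],$$
with the signs of the equations for an $A_\infty$ functor.

The identity $\partial^2=0$ and compatibility with the relations are checked on generators. Each check takes place in one $\mathcal P_S$, so it is the usual one. By construction, functors from $\mathcal P$ to a DG category correspond to DG functors from $U$.

**Lemma 4.1.** *The category $U$ is flat. Suppose $c$ is an apex of $\Sigma$, meaning that $S\cup\{c\}\in\Sigma$ for all $S\in\Sigma$. Then $\mathcal P(c,b)\to U(c,b)$ is a quasi-isomorphism for every $b$.*

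*In particular, every filtered category embeds in a filtered DG category.*

*Proof.* Let $N_m\subset U$ be spanned by the identities and the products of brackets with at most $m$ entries in total. These are subcomplexes. Let $\overline{\mathcal P}(a,b)$ be $\mathcal P(a,b)$ for $a\ne b$, and $\mathcal P(a,a)/\Lambda_0e_a$ for $a=b$. These modules are flat, because $v(e_a)=0$.

For $m\ge1$, we claim that $N_m/N_{m-1}$ is the direct sum of shifts of the modules
$$\overline{\mathcal P}(a_0,a_1)\otimes\cdots\otimes\overline{\mathcal P}(a_{m-1},a_m).$$
The sum runs over sequences of objects and over the ways of cutting a word of length $m$ into brackets supported on simplices.

If the units span direct summands, this is clear: as a graded category, $U$ is then free on the brackets with entries in chosen complements. In general, forget the differential. The construction then depends only on the graded modules $\mathcal P(a,b)$ and the elements $e_a$, and it commutes with filtered colimits. In a finitely generated submodule containing $e_a$, the unit does span a direct summand. This proves the claim.

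It follows that $U$ is flat, that its units have valuation zero, and that $N_1(a,b)=\mathcal P(a,b)$ whenever $\{a,b\}\in\Sigma$.

On $N_m/N_{m-1}$, the differential consists of $\mathfrak m_1$ and the insertion of cuts. Let $m\ge2$ and $a_0=c$. The words with a cut after the first entry form a subcomplex. Since $c$ is an apex,
$$\{c,a_1,\dots,a_j\}\in\Sigma\iff\{a_1,\dots,a_j\}\in\Sigma .$$
So inserting that cut maps the remaining words isomorphically onto this subcomplex. Thus $(N_m/N_{m-1})(c,b)$ is the cone of an isomorphism, and is acyclic. Hence $N_1(c,b)\to U(c,b)$ is a quasi-isomorphism.

For an ordinary category, every object is an apex. Then $\mathcal P\to\widehat U$ is an embedding by Lemma 2.1(b). ∎

## 5. Amalgamation and limits of objects

**Proposition 5.1 (amalgamation).** *Let $F_i:\mathcal B\to\mathcal D_i$, $i=1,2$, be embeddings of a filtered category into filtered DG categories. There are a filtered DG category $\mathcal D$ and DG embeddings $\mathcal D_i\to\mathcal D$ such that the two images of each object of $\mathcal B$ are isomorphic in $H^0\mathcal D$. These embeddings are split injective on graded morphism modules, and $\operatorname{Ob}\mathcal D=\operatorname{Ob}\mathcal D_1\sqcup\operatorname{Ob}\mathcal D_2$.*

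*Proof.* For $x\in\mathcal D_1$ and $y\in\mathcal D_2$, form the two-sided bar complex
$$M(x,y)=\bigoplus_{k\ge0}\ \bigoplus_{b_0,\dots,b_k}\mathcal D_1(x,F_1b_0)\otimes\mathcal B(b_0,b_1)[1]\otimes\cdots\otimes\mathcal B(b_{k-1},b_k)[1]\otimes\mathcal D_2(F_2b_k,y).$$
It is a DG bimodule. Let $\mathcal G$ be the DG category with full subcategories $\mathcal D_1,\mathcal D_2$, with $\mathcal G(x,y)=M(x,y)$ and $\mathcal G(y,x)=0$. For $b\in\mathcal B$, the element $\theta_b=e\otimes e$ is a closed morphism $F_1b\to F_2b$ of degree zero.

We claim that composition with $\theta_b$ gives almost quasi-isomorphisms
$$\mathcal D_2(F_2b,y)\to M(F_1b,y),\qquad\mathcal D_1(x,F_1b)\to M(x,F_2b).\tag{5.1}$$
Put $N=\mathcal D_2(F_2-,y)$, and write $\otimes_{\mathcal B}$ for the bar tensor product. The first map factors as
$$N(b)\longrightarrow\mathcal B(b,-)\otimes_{\mathcal B}N\longrightarrow\mathcal D_1(F_1b,F_1-)\otimes_{\mathcal B}N .$$
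The first arrow is $z\mapsto e_b\otimes z$. It is a quasi-isomorphism, since it is a section of the augmentation and insertion of the unit contracts the augmented bar complex. The second arrow is induced by $F_1$ and preserves the filtration by bar length. On graded pieces, it is the linear term of $F_1$ tensored with a flat complex. So it is an almost quasi-isomorphism by Lemma 2.1(a). The second map in (5.1) is treated symmetrically.

Adjoin to $\mathcal G$ the cones $K_b$ of the $\theta_b$. By (5.1), the complexes $\mathcal G(x,K_b)$ for $x\in\mathcal D_1$, and $\mathcal G(K_b,y)$ for $y\in\mathcal D_2$, are almost acyclic.

Now take Drinfeld's quotient [D]: freely adjoin degree $-1$ endomorphisms $\kappa_b$ of $K_b$ with $\partial\kappa_b=e_{K_b}$. This makes each $\theta_b$ invertible in cohomology. Filter the new morphism complex from $p$ to $q$ by the number $r$ of factors $\kappa$. The piece $r=0$ is $\mathcal G(p,q)$, and it is a graded direct summand. For $r\ge1$, the graded piece is a sum of shifts of
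$$\mathcal G(p,K_{b_1})\otimes\mathcal G(K_{b_1},K_{b_2})\otimes\cdots\otimes\mathcal G(K_{b_r},q).$$
By Lemma 2.1(a), this is almost acyclic if $p\in\mathcal D_1$ or $q\in\mathcal D_2$. So both $\mathcal D_i$ embed in the quotient, whose morphism modules are flat. Take the full subcategory on their objects, complete it, and apply Lemma 2.1(b). ∎

With Lemma 2.2(a), this shows that $d_{GH}$ satisfies the triangle inequality and that equivalence is transitive.

The next lemma uses the telescope argument familiar from [AI, GV].

**Lemma 5.2.** *Every filtered DG category $\mathcal D$ is a dense full subcategory of a filtered DG category $\overline{\mathcal D}$ whose object space is complete for $d$.*

*Proof.* Identify the objects of $\mathcal D$ with their Yoneda modules, and work in the homotopy category of DG modules. Say that $T^\eta$ *kills* an object if it kills its identity. The long exact sequences of a triangle give three facts.

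1. The cone of an $\eta$-isomorphism is killed by $T^{2\eta}$.
2. If $T^\eta$ kills $K$, then $T^{2\eta}$ kills the cone of any endomorphism of $K$.
3. If $T^\eta$ kills the cone of $f$, then $f$ is a $2\eta$-isomorphism. Indeed, there are $g_1,g_2$ with $fg_1=T^\eta e$ and $g_2f=T^\eta e$, and one takes $g=g_2fg_1$.

Consider a sequence $a_1\to a_2\to\cdots$ of closed morphisms $f_m$ that represent $\epsilon_m$-isomorphisms, where $\sum\epsilon_m<\infty$. Let $Y$ be its telescope, the cone of $1-(f_m)$ on $\bigoplus a_m$. Fix $n$ and put $\eta=\sum_{m\ge n}\epsilon_m$.

Up to homotopy equivalence, $Y$ is the telescope of the tail $m\ge n$, and $a_n$ is the telescope of a constant sequence. The composites $a_n\to a_m$ define a map between these telescopes. Its cone is the telescope of the modules $K_m=\operatorname{Cone}(a_n\to a_m)$. By fact 1, $T^{2\eta}$ kills each $K_m$, hence also their direct sum. By facts 2 and 3,
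$$d(a_n,Y)\le8\sum_{m\ge n}\epsilon_m .$$

Take the DG category whose objects are the Yoneda modules and all such telescopes. Its morphism modules are torsion-free. Its identities have valuation zero, because each object has a Yoneda module as a graded summand. Let $\overline{\mathcal D}$ be its completion.

Completion leaves $\mathcal D$ unchanged and does not increase distances. So $\mathcal D$ is dense in $\overline{\mathcal D}$. Every Cauchy sequence in $\mathcal D$ has a subsequence of the above form, and therefore converges. By density, the object space of $\overline{\mathcal D}$ is complete. ∎

## 6. Proofs of Theorems 1 and 4

We use the standard fact that the closed subsets of a complete pseudometric space form a complete space for the Hausdorff distance.

**Proof of Theorem 1.** Choose $n_1<n_2<\cdots$ such that $d_{GH}(\mathcal C_m,\mathcal C_n)<2^{-k}$ for $m,n\ge n_k$. By Lemma 4.1, the disjoint union of $\mathcal C_1,\dots,\mathcal C_{n_1}$ embeds in a filtered DG category $\mathcal D_{n_1}$.

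For $n>n_1$, let $k$ be the largest index with $n_k<n$. Embed $\mathcal C_{n_k}$ and $\mathcal C_n$ in a filtered DG category, with object sets at Hausdorff distance less than $2^{-k}$. Use Proposition 5.1 to amalgamate this category with $\mathcal D_{n-1}$ along $\mathcal C_{n_k}$. Call the result $\mathcal D_n$.

This gives a sequence of DG embeddings $\mathcal D_{n-1}\to\mathcal D_n$, split injective on graded morphism modules. Its colimit is flat. Each $\mathcal D_n$ embeds in the colimit, because cohomology commutes with filtered colimits. Let $\mathcal D$ be the completion of the colimit. By Lemmas 2.1(b) and 5.2, every $\mathcal C_n$ embeds in $\overline{\mathcal D}$. Let $O_n$ be the image of its object set.

By Lemma 2.2(a), $d^H(O_{n_k},O_n)<2^{-k}$ for $n_k<n\le n_{k+1}$. So $(O_n)$ is Cauchy, and it converges to a closed set $O_\infty$. Let $\mathcal C_\infty$ be the full subcategory of $\overline{\mathcal D}$ on $O_\infty$. By Theorem 2,
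$$d_{GH,\infty}(\mathcal C_n,\mathcal C_\infty)\le3\,d^H(O_n,O_\infty)\longrightarrow0.\qquad∎$$

**Remark.** The limit is unique up to distance zero. In this generality, that cannot be improved to uniqueness up to equivalence. A metric space $Y$ defines a category with morphism modules $\Lambda_0e_{pq}$ and products
$$e_{pq}e_{qr}=T^{(|pq|+|qr|-|pr|)/2}e_{pr}.$$
Here $d(p,q)=|pq|$, so $d_{GH}$ restricts to the classical Gromov–Hausdorff distance. There are non-isometric complete metric spaces at distance zero, and their categories are not equivalent. An example is the pair of wedges of segments with lengths in $\mathbb Q\cap[1,2]$ and in $(\sqrt2+\mathbb Q)\cap[1,2]$.

**Proof of Theorem 4.** For a finite subcomplex $K\subset\Sigma$, let $U_K$ be the envelope of the restriction of $\mathcal P$ to $K$. Then $U=\varinjlim_KU_K$.

Fix $\{a,b\}\in\Sigma$ and $\epsilon>0$. Given a finite $K$ containing $\{a,b\}$, choose $c$ as in the definition of movability. Let $K'$ be the subcomplex generated by the simplices $S\cup\{c\}$ with $S\in K$. It has apex $c$.

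By Lemma 4.1, the functor $\mathcal P_{\{a,b,c\}}\to U_{K'}$ is a quasi-isomorphism on morphisms from $c$ to $b$. By Lemma 2.2(b), $T^\epsilon$ kills the kernel and cokernel of
$$H\mathcal P(a,b)\longrightarrow HU_{K'}(a,b).$$
The complexes $K'$ are cofinal, so the same holds with $U$ in place of $U_{K'}$. Since $\epsilon$ is arbitrary, $\mathcal P\to U$ is an embedding. Completing $U$ and applying Lemma 5.2 proves existence.

Now let $\mathcal P\to\mathcal D$ be any embedding into a filtered DG category. It induces a DG functor $\widehat U\to\mathcal D$. By the two-out-of-three property, this functor is an almost quasi-isomorphism on morphisms from $c$ to $b$ whenever $\{c,b\}\in\Sigma$. For arbitrary $a,b$, movability provides such a $c$ arbitrarily close to $a$. So $\widehat U\to\mathcal D$ is an embedding, by Lemma 2.2(b). Given two such categories $\mathcal D$, amalgamate them along $\widehat U$. ∎

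### Comparison with Fukaya's definitions

Fukaya defines his distances separately for gapped $A_\infty$ categories and for complete DG categories equipped with dense "finite parts" [F, Definitions 2.5, 2.17, 12.9, 12.10].

**Proposition 6.1.** *Our distances are at most his wherever his are defined. For filtered DG categories whose finite parts are the whole morphism complexes, the distances agree, and so do the notions of equivalence.*

*Proof.* In the gapped case, his functors are homotopy equivalences onto full subcategories. Compose them with the embedding of Lemma 4.1. This increases neither $d$ nor $d_\infty$ [F, Lemma 12.5]. In the DG case, his functors are embeddings by [F, Lemma 2.15].

Conversely, suppose DG categories $\mathcal A,\mathcal B$ embed in $\mathcal D$. Amalgamate $\mathcal A\to\mathcal D$ with the identity of $\mathcal A$, and then do the same for $\mathcal B$. This replaces both embeddings by DG embeddings with disjoint object sets, split injective on graded morphism modules. Each object moves by distance zero. The Hausdorff distances therefore do not increase; for $d_\infty$, use Theorem 2 and the triangle inequality [F, Theorem 12.7]. Restrict to the full subcategory on these two object sets.

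It remains to check his condition on each resulting inclusion of morphism complexes $C\subset C'$. For a finitely generated subcomplex $V\subset C'$ and $\epsilon>0$, he requires a map $G:V\to C'$, vanishing on $V\cap C$, such that $\partial G+G\partial-T^\epsilon$ takes values in $C$.

The quotient $Q=C'/C$ is flat and almost acyclic. The image $\overline V\subset Q$ of $V$ is free of finite rank. By Lemma 2.1(a), $\operatorname{Hom}(\overline V,Q)$ is almost acyclic. So $T^\epsilon$ times the inclusion $\overline V\to Q$ has a null-homotopy. Lift it to $C'$ and precompose with $V\to\overline V$ to obtain $G$. ∎

## 7. Lagrangian submanifolds

Take $\Bbbk=\mathbb R$. Lagrangians are as in [F]: compact, relatively spin for a fixed background, and immersed with clean self-intersection. A family is *transversal* if its members are pairwise transverse. The objects of a Fukaya category are pairs $(L,b)$ with $b$ a bounding cochain [FOOO]. Write $O_L$ for the set of objects supported on $L$.

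By Sard's theorem, an arbitrarily Hofer-small Hamiltonian perturbation makes a Lagrangian transverse to any given countable family. We also use the following known facts.

**(F1)** A finite or countable transversal family $S$ has a filtered category $\mathfrak F(S)$, depending on auxiliary choices. Restricting the choices to a subfamily gives a full subcategory. The categories for two sets of choices embed in a common filtered category, in which the two copies of each $O_L$ are at Hausdorff distance zero.

For finite $S$, see [F, §15, Steps 1, 5 and 6]. Those steps also extend the choices, and the comparison of two choices, from two disjoint finite families to their union. Applying them along an exhaustion gives the countable case.

**(F2)** If $L$ and $\varphi L$ are transverse, then $d((L,b),(\varphi L,\varphi_*b))$ is at most the Hofer norm of $\varphi$ [F, Theorem 2.20].

**(F3)** For $X$ and $L$ as in Theorem 3(b), there are no nonconstant holomorphic discs. So $0$ is a bounding cochain, and it is preserved by the comparisons in (F1). If $L$ and $\varphi L$ are transverse, then
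$$d((L,0),(\varphi L,0))\le\gamma(\varphi).$$

This is the standard estimate by continuation elements [KiS]; see also [BCZ]. The PSS images of the unit are mutually inverse over $\Lambda$. They have representatives $f,g$ for which $-v(f)-v(g)$ is the Lagrangian spectral norm, which is at most $\gamma(\varphi)$ [L, LZ]. Since $HF(L,L;\Lambda_0)=H^*(L;\mathbb R)\otimes\Lambda_0$ has no torsion, rescaling $f$ and $g$ gives the required $\gamma(\varphi)$-isomorphism.

### The pseudometric $\delta$

For a transverse pair, $\delta(L,L')=d^H(O_L,O_{L'})$ is independent of choices, by (F1) and Lemma 2.2(a). It satisfies the triangle inequality on transversal triples, and $\delta\le d_{\rm Hof}$ by (F2).

Suppose $L$ is transverse to both $L'$ and $L''$. Inserting a small perturbation of $L''$ transverse to all three gives
$$|\delta(L,L')-\delta(L,L'')|\le d_{\rm Hof}(L',L'').$$
Changing one argument at a time, again through a small perturbation, shows that $\delta$ is Lipschitz on the Hofer-dense set of transverse pairs. So it extends continuously to a pseudometric $\delta\le d_{\rm Hof}$ on all Lagrangians.

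### Proof of Theorem 3

(a) Choose a countable transversal family $S$ whose closure in the $\delta$-completion contains $\mathbb L$. Such a family is obtained by successive small perturbations. By Lemmas 4.1 and 5.2, $\mathfrak F(S)$ embeds in a filtered DG category $\mathcal D$ with complete object space.

The map $L\mapsto\overline{O_L}$ is an isometry from $(S,\delta)$ into the space of closed subsets of $\operatorname{Ob}\mathcal D$. It extends to an isometry $\ell\mapsto O_\ell$ on the closure of $S$. Define $\mathfrak F(\mathbb L)$ to be the full subcategory of $\mathcal D$ on $\bigcup_{\ell\in\mathbb L}O_\ell$.

Fix $S$, and consider two choices of the auxiliary data and of $\mathcal D$. By (F1) and Proposition 5.1, the two categories $\mathcal D$ embed in a common one, in which the two copies of each $O_L$ are at Hausdorff distance zero. The same then holds for each $O_\ell$. So the two versions of $\mathfrak F(\mathbb L)$ are equivalent.

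It follows that enlarging $S$ does not change the equivalence class. Given two families $S,S'$, choose a third family $S''$ whose closure contains $\mathbb L$ and such that $S\cup S''$ and $S'\cup S''$ are transversal. This proves independence of $S$.

If $\mathbb L$ is finite and transversal, taking $S=\mathbb L$ recovers the usual category up to equivalence. For two sets $\mathbb L,\mathbb L'$, use one family $S$ for both. Their object sets are then at Hausdorff distance at most $\delta^H(\mathbb L,\mathbb L')$. This gives the first inequality, and Theorem 2 gives the second.

(b) Repeat the argument on the Hamiltonian orbits of the $L_i$, replacing $O_L$ by the single object $(L,0)$. By (F3), and since $\gamma$ is bounded by the Hofer norm, the resulting pseudometric $\delta_0$ satisfies
$$\delta_0(\varphi_i^nL_i,\varphi_i^mL_i)\le\gamma\big(\varphi_i^n\circ(\varphi_i^m)^{-1}\big).$$
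So $\gamma$-Cauchy sequences determine points of the $\delta_0$-completion, and the categories converge to the category of those points. The points depend only on the $L_i$ and the limits in the $\gamma$-completion.

Finally, on a closed, connected, symplectically aspherical manifold, $\gamma$ is $C^0$-continuous over any coefficient field [BHS]. We also have $d_{C^0}(\varphi\circ\psi^{-1},\mathrm{id})=d_{C^0}(\varphi,\psi)$. Hence a uniformly convergent sequence is $\gamma$-Cauchy, and two sequences with the same uniform limit have the same $\gamma$-limit. ∎

### Removing separability

Fix the almost complex structure, and consider the following relative form of the construction of $\mathfrak F(S)$.

**(R)** Auxiliary choices given compatibly on any collection of subfamilies of a finite transversal family $S$ extend to $S$.

Fukaya uses this for collections of two and of four subfamilies, by induction over the moduli spaces [F, §15, Steps 1, 2 and 6]. I do not prove the general form here.

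**Corollary 7.1.** *Assume (R). Then Theorem 3(a) holds, for the fixed almost complex structure, for arbitrary subsets of the $\delta$-completion. In particular, one filtered DG category contains the objects of all unobstructed Lagrangians and all their Hofer limits.*

*Proof.* By (R) and induction on cardinality, make compatible choices for all finite transversal families. This gives a partial category whose simplices are the finite sets of objects with pairwise equal or transverse supports. It is movable, by (F2) and general position. Theorem 4 embeds it in a filtered DG category with complete object space. The map $L\mapsto\overline{O_L}$ is isometric for $\delta$ on transverse pairs, and hence on all pairs by continuity. Define $O_\ell$ and $\mathfrak F(\mathbb L)$ as before. The inequalities follow in the same way.

To compare two systems of choices, take two labelled copies of every Lagrangian. Use (R) to extend the two systems to all finite families of labelled Lagrangians with pairwise transverse supports. The resulting partial category is again movable. In the category given by Theorem 4, the two copies of $O_L$ are at Hausdorff distance zero, because by (F2) both are arbitrarily close to the objects on a small perturbation of $L$. The second assertion of Theorem 4 and Proposition 5.1 now show that the two versions of $\mathfrak F(\mathbb L)$ are equivalent. ∎
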